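\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\BC{\mathbb C}
\def\BQ{\mathbb Q}
\def\calB{\mathcal B}
\def\calC{\mathcal C}
\def\calR{\mathcal R}
\def\calX{\mathcal X}
\def\SL{\mathrm{SL}}
\def\br{\mathbf r}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The dimension of the character variety of a generic knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every knot is obtained by inserting rational tangles at the vertices of a $4$-valent plane graph. For every such graph and a generic choice of tangles, we determine the largest dimension of a component of the $\mathrm{SL}_2(\mathbb C)$-character variety on which the trace of the meridian is not constant. The answer is a combinatorial invariant of the graph. It is one more than the largest number of degrees of freedom of a pin-jointed linkage obtained by cutting and regluing the graph. The lower bound constructs these linkages near an abelian representation. The upper bound rests on a rigidity theorem for graphs that cannot be cut, which we prove by combining the symplectic structure of character varieties with actions on trees.
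\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

For a knot $K\subset S^3$, let $\calX(K)$ be the $\SL_2(\BC)$-character variety of $\pi_1(S^3\setminus K)$. Following Choi, Porti and Yoon \cite{CPY}, we say that $K$ is \emph{$\calX$-large} if $\calX(K)$ has a component of dimension at least two. The complement of such a knot contains a closed essential surface \cite{CCGLS}, but a closed essential surface does not force a knot to be $\calX$-large.

Examples of $\calX$-large knots were constructed in \cite{CL,PP,Chen,CPY}. The last of these papers gives two constructions, one by tangle replacement and one by symmetry, and asks how much of the phenomenon they account for. These are lower bounds for special knots. To decide which knots are $\calX$-large one needs a matching upper bound, valid for all components at once. As far as we know, such bounds have been available only for small knots and for families whose character varieties can be computed.

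In this paper we give an exact formula for generic knots on an arbitrary projection. Let $\Gamma\subset S^2$ be a connected $4$-valent graph with vertices $1,\dots,n$. Given slopes $\br=(r_1,\dots,r_n)$ in $\BQ\cup\{\infty\}$, let $K_\Gamma(\br)$ be the knot or link obtained by replacing the vertex $i$ with the rational tangle of slope $r_i$. Every knot arises in this way.

Color the regions of $\Gamma$ like a checkerboard, and orient each edge so that black is on its left. A \emph{regluing} of $\Gamma$ is obtained by cutting all edges and pairing the outgoing half-edges with the incoming ones anew, keeping the cyclic order at each vertex. It is \emph{planar} if all its components have genus zero. Let $k$ be the number of components of a regluing. The old and new pairings together divide the half-edges into cycles; let $p$ be the number of these cycles. We define
\begin{equation}\label{eqn.d}
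 d(\Gamma)=\max\,(3k+2p)-4n-2,
\end{equation}
where the maximum is taken over all planar regluings. The trivial regluing gives $d(\Gamma)\geq1$.

A set of slopes is \emph{thin} if it is nowhere dense in $\mathbb{RP}^1$. A statement holds for \emph{generic} $\br$ if it holds for all $r_1$ outside a thin set, all $r_2$ outside a thin set depending on $r_1$, and so on. Finally, let $\calX^\circ(K)$ be the union of the components of $\calX(K)$ on which the trace of the meridian is not constant.

\begin{theorem}\label{thm.main}
Let $\Gamma\subset S^2$ be a connected $4$-valent graph. For generic $\br$, if $K=K_\Gamma(\br)$ is a knot, then
$$\dim\calX^\circ(K)=d(\Gamma).$$
\end{theorem}

Each of the three ways in which a tangle can connect its endpoints occurs for a dense set of slopes. Hence, for every $\Gamma$, the theorem applies to a set of knots whose slopes are dense in $(\mathbb{RP}^1)^n$, including alternating ones. Here are two consequences, in opposite directions.

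\begin{corollary}\label{cor.main}
Let $K=K_\Gamma(\br)$ be a knot with $\br$ generic.
\begin{itemize}
\item[(a)] If $\Gamma$ has a Kauffman state with $s$ circles, then $\dim\calX(K)\geq2s-n-2$. In particular, $\dim\calX(K)$ is at least the difference between the numbers of black and white regions, and $K$ is $\calX$-large whenever this difference is at least two.
\item[(b)] If $\Gamma$ is the standard projection of the Turk's head knot or link $Th(3,q)$ with $q\geq3$, then every component of $\calX^\circ(K)$ is a curve.
\end{itemize}
\end{corollary}

By \cite{Menasco,Lackenby}, the knots in (b) include hyperbolic knots of arbitrarily large volume.

We point out two limits of Theorem~\ref{thm.main}. First, the upper bound says nothing about components on which the trace of the meridian is constant; such components exist \cite{PP}. Second, the slopes are chosen one after another and the thin sets are not explicit. In particular, the theorem does not address the symmetric knots of \cite{CPY}, whose tangles come in mirror pairs.

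Formula~\eqref{eqn.d} is a count from mechanics. The matrices with a given trace form a complex $2$-sphere, on which conjugation acts by rotations. Each component of a regluing behaves as a rigid body on this sphere, with three degrees of freedom, and each cycle behaves as a pin joining some of the bodies. The relation between representations and spherical linkages is classical \cite{Klassen,KM}. Our construction extends the bending of sums of two-bridge knots used for Montesinos knots in \cite{PP}, and it is related to the tangle replacement of \cite{CPY}. Showing that the best linkage can be assembled is a problem similar to Laman's theorem \cite{Laman}. We solve it in Section~\ref{sec.lower}, using theorems of Kalai--Nevo--Novik \cite{KNN} and Bernstein \cite{Bernstein}.

The harder half of the theorem is that linkages are the only source of extra dimension. In Section~\ref{sec.upper} we deduce this from a rigidity statement, Theorem~\ref{thm.rigid}, whose proof is postponed to Section~\ref{sec.rigid}. The proof of Theorem~\ref{thm.main} is completed in Section~\ref{sec.proof}. The facts about thin sets that it requires are proved in Appendix~\ref{sec.app}.

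\section{Labelings and linkages}\label{sec.setup}

Throughout the paper $m\in\BC$ is a fixed transcendental number. We put $t=m+m^{-1}$ and $M=\mathrm{diag}(m,m^{-1})$, and write $\calC$ for the conjugacy class of $M$ in $\SL_2$. Recall that $X,Y\in\calC$ commute only if $Y=X^{\pm1}$, and that they have a common eigenvector if and only if $\tr XY^{-1}\in\{2,t^2-2\}$.

\subsection{Toy example: four tangles in a ring}

Let $\Gamma$ be a $4$-cycle with every edge doubled, so that $K_\Gamma(\br)$ is a Montesinos knot or link. Assign the same matrix $X_i\in\calC$ to the meridians of both edges in the $i$-th pair. The tangle between $X_i$ and $X_{i+1}$ then imposes the relation of a two-bridge link, which prescribes the value of $\tr X_iX_{i+1}^{-1}$. Thus we are looking for a quadrilateral with prescribed side lengths on the sphere $\calC$. Up to rotation one expects $8-4-3=1$ degree of freedom, and varying $t$ gives a second one.

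The corresponding regluing closes up each vertex with two loops. It has $k=4$ bodies and $p=4$ pins, and indeed $3k+2p-4n-2=2$.

\subsection{General setting}

An \emph{even graph} is a finite graph without isolated vertices, each component of which is embedded in its own oriented sphere, and whose edges are oriented so that incoming and outgoing half-edges alternate around each vertex. Regluings of even graphs are defined as in the introduction. We write $L_v$ for the valence of a vertex $v$ and $|F|$ for the number of sides of a region $F$. For a connected graph, Euler's formula reads
\begin{equation}\label{eqn.euler}
\sum_F(4-|F|)=8+\sum_v(L_v-4).
\end{equation}
A \emph{switch} is the regluing that exchanges the heads of two edges. If the two edges lie on a common region, the switch is a band move inside that region, so it is planar. If they form a $2$-edge cut, it disconnects the graph.

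A \emph{labeling} assigns a matrix $X_e\in\calC$ to each edge, subject to the following condition. Read the labels clockwise around a vertex, inverting those of the incoming half-edges. The resulting \emph{tuple} $(X_1,\dots,X_L)$ must have product $I$. Equivalently, there are \emph{points} $g_F\in\SL_2$, one for each region, such that
$$X_e=g_F^{-1}g_{F'},$$
where $F$ and $F'$ lie to the left and right of $e$. On each component the points are unique up to left translation. A corner with entries $(X_j,X_{j+1})$ is a \emph{fold} if $X_jX_{j+1}=I$. A tuple whose entries commute has a fold. A labeling of a connected graph is \emph{decomposable} if some disconnected planar regluing pairs only half-edges with equal labels.

Let $\calR(\Gamma)$ be the variety of labelings of $\Gamma$. The tuple of a $4$-valent vertex is a representation of the group of a four-holed sphere. Let $\Lambda_r$ be the set of quadruples that send the simple closed curve of slope $r$ to $I$. Let $\calR(\Gamma;\br)$ be the set of labelings whose $i$-th tuple lies in $\Lambda_{r_i}$ for all $i$. By van Kampen's theorem, this is the set of representations of the group of $K_\Gamma(\br)$ in which the meridians have trace $t$.

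\begin{lemma}\label{lem.slice}
If $K=K_\Gamma(\br)$ is a knot and $\dim\calR(\Gamma;\br)\geq3$, then $\dim\calX^\circ(K)=\dim\calR(\Gamma;\br)-2$.
\end{lemma}

\begin{proof}
The components of $\calX(K)$ are defined over $\overline\BQ$. So the trace of the meridian takes the value $t$ precisely on the components of $\calX^\circ(K)$, and it does so in codimension one. Since $m^2$ is not a root of the Alexander polynomial, each point of $\calR(\Gamma;\br)$ is abelian or irreducible \cite{Burde}. The abelian points form a surface, and the orbits of the irreducible ones have dimension three.
\end{proof}

We therefore put $\nu(\Gamma)=d(\Gamma)+2$. Our goal is to show that $\dim\calR(\Gamma;\br)=\nu(\Gamma)$.

It is convenient to generalize regluings slightly. A \emph{linkage} on $\Gamma$ consists of a set of \emph{frozen} vertices and a planar regluing of the half-edges of the other vertices. The components of this regluing are the \emph{bodies}. Declare two half-edges equivalent if they form an edge of $\Gamma$, form an edge of a body, or belong to the same frozen vertex. The classes of the generated equivalence relation are the \emph{pins}. If a collection $\calB$ of bodies has $n(\calB)$ vertices and meets $p(\calB)$ pins, we put
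$$\nu(\calB)=3|\calB|+2p(\calB)-4n(\calB).$$
The \emph{value} of the linkage is this number for the collection of all bodies, and is $2$ if all vertices are frozen. Thus $\nu(\Gamma)$ is the largest value of a linkage without frozen vertices.

We will use the following theorem of Lempel, Even and Cederbaum \cite{LEC}. The vertices of a $2$-connected graph can be ordered, with prescribed first and last vertices, so that every other vertex has both an earlier and a later neighbor. We call this an \emph{$st$-order}.

\begin{lemma}\label{lem.order}
Suppose that each body in a non-empty collection has at least three pins that it shares with other bodies of the collection. Then the collection contains bodies $B_1,\dots,B_q$, with $q\geq2$, having the following properties. Each of $B_1$ and $B_q$ shares at least two pins with the rest of the sequence. Each other $B_i$ shares at least one pin with the bodies on one side of it, and at least two pins with those on the other side.
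\end{lemma}

\begin{proof}
The incidence graph of bodies and shared pins has minimum degree at least two. So it has a $2$-connected block containing at most one cut vertex. Take an $st$-order of this block that begins and ends with a body, and that begins with the cut vertex if this is a body. Every pin in the block meets two bodies in the block. Every body other than the first has all its shared pins in the block. Hence the bodies of the block, in this order, are as required.
\end{proof}

\subsection{Shapes and the symplectic form}\label{sec.shapes}

We count dimensions using generic points. Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $\BC$; labelings may have entries in $\Omega$. For a family $A$ of matrices, let $h(A)$ be the transcendence degree of its entries over $\BC$, and put $h(A\mid A')=h(A\cup A')-h(A')$.

A \emph{configuration} is a finite family $A$ of points of $\SL_2(\Omega)$, two of which have quotient in $\calC$. A \emph{motion} is a map $g\mapsto agb$ with $a,b\in\SL_2(\Omega)$. By a motion we can send those two points to $I$ and $M$, and make the first non-zero off-diagonal entry in $A$, if there is one, equal to $1$. This normal form shows that there is a smallest algebraically closed field $D(A)\supset\BC$ over which some image of $A$ under a motion is defined. Let $s(A)$ be its transcendence degree.

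We call $A$ \emph{constant} if $s(A)=0$, and \emph{abelian} if its normal form is diagonal. A non-abelian configuration is fixed only by the identity motion. After a generic motion has been applied we say that $A$ is in \emph{general position}. Then
$$h(A)=s(A)+5\ \text{ if $A$ is abelian},\qquad h(A)=s(A)+6\ \text{ otherwise}.$$
Likewise, a labeling is in general position if it has been conjugated by a generic matrix.

The points of the regions around a vertex $v$ form its \emph{polygon}. The polygon up to motions is equivalent to the tuple up to conjugation. We write $D_v$ for the field of the polygon, and call $v$ constant, abelian or reducible if its tuple is. Abelian vertices are constant. For a set $J$ of vertices, let $D_J$ be the algebraic closure of the field generated by the $D_v$ with $v\in J$, and let $\delta(J)$ be its transcendence degree.

In the rest of this subsection we allow arbitrary valences and orientations, and arbitrary labels whose traces lie in $\BC$.

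\begin{lemma}\label{lem.form}
There are alternating forms $\omega_v$ on the space of derivations of $\Omega$ over $\BC$, each depending only on the conjugacy class of the tuple of $v$, with the following properties.
\begin{itemize}
\item[(a)] $\sum_v\omega_v=0$.
\item[(b)] If $v$ is reducible, then $\omega_v=0$.
\item[(c)] Suppose that $v$ is non-abelian, that its labels are non-central, and that one of them lies in $\calC$. Then the derivations of $D_v$ embed in a symplectic vector space $H_v$ of dimension $2(L_v-3)$, and $\omega_v$ is the pullback of the symplectic form.
\end{itemize}
\end{lemma}

\begin{proof}
We take for $H_v$ the parabolic cohomology of the $L_v$-holed sphere with coefficients in $\mathfrak{sl}_2$, and for $\omega_v$ the cup product. It is non-degenerate by Poincar\'e duality \cite{GHJW}. The derivative of a normal form is a coboundary only if it vanishes. This gives (c).

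The cup product has the following explicit expression. For a derivation $\partial$, put $u_F=(\partial g_F)g_F^{-1}$. As $\tr X_e$ is constant, $\partial X_e=[\xi_e,X_e]$ for some $\xi_e\in\mathfrak{sl}_2$. The element $\eta_e=u_F+g_F\xi_eg_F^{-1}$ is the same for the two regions $F,F'$ adjacent to $e$. If $u'$ is defined by a second derivation $\partial'$, then
$$\omega_v(\partial,\partial')=\sum_e\pm\tr\bigl(\eta_e(u'_{F'}-u'_F)\bigr).$$
Here the sum runs over the half-edges at $v$, with the sign $+$ for outgoing ones. Each edge occurs once with each sign, which proves (a). In (b), we may take the points and the $\xi_e$ upper triangular, with the points having constant diagonal entries. Then $u'_F$ is strictly upper triangular and every term vanishes.
\end{proof}

Suppose now that all labels are non-central and that every vertex has a label in $\calC$. The \emph{weight} of a vertex is $w(v)=\max(L_v-3,0)$. We sometimes single out one constant vertex, called the \emph{hole}, and give it weight $0$ instead. We write $w(J)$ for the total weight of $J$, and simply $w$ and $\delta$ when $J$ is the set of all vertices.

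Let $T$ be the image of the space of derivations in $\bigoplus H_v$, where we put $H_v=0$ for abelian vertices and for the hole. It has dimension $\delta$, and it is isotropic by Lemma~\ref{lem.form}. Hence
\begin{equation}\label{eqn.iso}
\delta\leq w(\text{non-abelian vertices}).
\end{equation}
We call the labeling \emph{full} if $\delta=w$. In that case all vertices of positive weight are non-abelian and $T$ is Lagrangian. The kernel of the projection of $T$ to $\bigoplus_{v\in J}H_v$ is isotropic, so
\begin{equation}\label{eqn.hall}
\delta(J)\geq w(J)\quad\text{for every }J.
\end{equation}

For a full labeling, call $J$ a \emph{factor} if this projection maps $T$ into itself. If $\sum_{v\in J}\omega_v=0$, then the projections of $T$ to $J$ and to its complement are both isotropic, so $J$ is a factor. Factors form a Boolean algebra, and disjoint factors have algebraically independent fields. In particular, $D_{J\cap J'}=D_J\cap D_{J'}$ for factors $J$ and $J'$.

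\subsection{Examples}\label{sec.examples}

We now deduce Corollary~\ref{cor.main} from Theorem~\ref{thm.main}.

Given a Kauffman state with $s$ circles, close up each vertex with the two loops prescribed by the state. Then $k=n$ and $p=s$, so $d(\Gamma)\geq2s-n-2$. There are $n+2$ regions, and those of either color are bounded by the circles of a state. This proves part (a).

For upper bounds, write the value of a regluing as $3k-2\rho$, where $\rho=2n-p$. Suppose that $\Gamma$ has no $2$-edge cut and $k\geq2$. Then every body has at least two edges that are not edges of $\Gamma$, so $\rho\geq k$. For instance, the ring of $n\geq3$ tangles has $d(\Gamma)=n-2$.

The projection of $Th(3,q)$ has vertices $1,\dots,2q$ and edges $i\to i+1$ and $i\to i-2$, with indices modulo $2q$. We must show that $2\rho\geq3(k-1)$, and by the last paragraph we may assume $k\geq3$. For any order of the bodies, $\rho$ is at least the number of edges of $\Gamma$ that descend, because every pin contains an edge that does not.

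List the bodies by their least vertices. Going through the list, group an ungrouped body with the next one if their least vertices are consecutive, and leave it single otherwise. Then reverse the order within each pair. Consider a group other than the first, with least vertex $i\geq3$.
\begin{itemize}
\item A single body emits two descending edges: $i\to i-2$, and one of $i\to i+1$ and $i+1\to i-1$.
\item A pair emits all three of these edges as descending edges. If it is the last group, it emits a fourth one, $j\to j+1$, where $j$ is its greatest vertex.
\end{itemize}
If the first group is a pair, it emits the descending edge $1\to2$. Adding up gives $2\rho\geq3(k-1)$. Hence $d(\Gamma)=1$, which proves part (b).

\section{Construction of flexible labelings}\label{sec.lower}

In this section we realize a linkage of value $\nu(\Gamma)$ by a family of labelings. We fix a linkage of maximal value, frozen vertices being allowed, that has the fewest bodies among those. Freezing any non-empty collection of its bodies strictly lowers the value.

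\subsection{The optimal linkage}

\begin{proposition}\label{prop.opt}
The chosen linkage has the following properties.
\begin{itemize}
\item[(a)] No body has a $2$-edge cut.
\item[(b)] The edges of a body lie in distinct pins. Every non-empty collection of bodies contains one that shares at most two pins with the others.
\item[(c)] No vertex is frozen. In particular, every linkage has value at most $\nu(\Gamma)$.
\end{itemize}
\end{proposition}

\begin{proof}
A switch along a $2$-edge cut adds one body and loses at most one pin, so it raises the value. This proves (a).

Freezing a collection $\calB$ that is connected through pins changes the value by $2-\nu(\calB)$. Hence $\nu(\calB)\geq3$ for every non-empty $\calB$. For a single body, this says that its edges lie in distinct pins. In general, the number of edges of $\calB$ that lie in shared pins is at most
$$2\bigl(2n(\calB)-p(\calB)\bigr)=3|\calB|-\nu(\calB)<3|\calB|.$$
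This proves (b).

For (c), we detach the bodies from $\Gamma$ one at a time by switches. At each stage we have a planar regluing $\Delta$ of the remaining vertices, each edge of which lies in a pin. Choose a remaining body $B$ that shares at most two pins with the other remaining bodies. Consider a pin of $B$ that is not shared. Its frozen vertices are joined to the rest of $\Delta$ by at most two edges, so at most one planar switch detaches them. Do this for all such pins, and call the remaining graph $\Delta$ again. Now at most one switch in each shared pin turns $\Delta$ into a disjoint union $B\sqcup\Delta'$.

We check that $\Delta'$ is planar. The graph $\Delta$ is recovered from $B\sqcup\Delta'$ by at most two switches, each between an edge $e_i$ of $B$ and an edge $e_i'$ of $\Delta'$. A switch can lower the total genus only if it creates two new regions, that is, only if its two edges have both their adjacent regions in common. This is not the case for the first switch. For the second, it would force $e_1$ and $e_2$ to have both adjacent regions in common in $B$, contrary to (a). Thus $\Delta'$ is planar and we can continue.

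Let $\calB$ be the collection of all bodies, and let $f$ be the number of pins that contain frozen vertices. We end with a planar regluing of all of $\Gamma$ that has at least $|\calB|+f$ components. We have used at most $2n(\calB)-p(\calB)+f$ switches, and each switch changes $p$ by one. So this regluing has value at least $\nu(\calB)+f$, and maximality gives $f=0$.
\end{proof}

From now on $k$ and $p$ are the numbers of bodies and pins of the chosen linkage, so that $\nu(\Gamma)=3k+2p-4n$.

\subsection{A linear model}

For each body $B$, choose pairwise distinct complex numbers $z_e$, one for each edge $e$ of $B$. Let $U$ be the solution space of the linear system
\begin{equation}\label{eqn.linear}
\zeta_{P(e)}=\alpha_Bz_e+\beta_B\qquad(e\text{ an edge of }B).
\end{equation}
Here $P(e)$ is the pin containing $e$, and the unknowns are the $\zeta_P$, $\alpha_B$ and $\beta_B$. We regard $U$ as a space of functions $\zeta$ on the set of pins.

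\begin{lemma}\label{lem.linear}
The equations~\eqref{eqn.linear} are independent. For every non-empty collection $\calB$, the linear forms $\alpha_B$ with $B\in\calB$ have rank at least $(|\calB|+1)/2$ on $U$.
\end{lemma}

\begin{proof}
Consider, more generally, any system of $p'$ pins and $k'$ bodies with $E'$ edges in total, each edge being assigned to a pin. Let $U'$ be its solution space, and define its value as $3k'+2p'-2E'$. To freeze a body is to delete it and identify its pins. We claim that
\begin{equation}\label{eqn.freeze}
2\dim U'-k'\ \leq\ \text{the largest value obtained by freezing a set of bodies},
\end{equation}
where the set may be empty. We argue by induction on $k'$. For $k'=0$ there is equality.

If two edges of a body lie in the same pin, then freezing the body does not change $U'$, and induction applies. So assume this does not happen. Suppose that some body shares $j\leq2$ pins with the others. Deleting it together with its unshared pins lowers $\dim U'$ by $2-j$. So it lowers the left-hand side by $3-2j$, and it lowers the value of each freezing of the other bodies by the same amount. Again induction applies.

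Otherwise take $B_1,\dots,B_q$ as in Lemma~\ref{lem.order}. A solution has two parameters on a body, at most one once its value at one pin is known, and none once its values at two pins are known. Count the parameters along the sequence in both directions and add. This shows that the restriction of $U'$ to these bodies has dimension at most $(q+2)/2$. This restriction contains the constants, so freezing the $q$ bodies lowers $\dim U'$ by at most $q/2$. This proves~\eqref{eqn.freeze}.

Counting equations gives $2\dim U-k\geq\nu(\Gamma)$. By~\eqref{eqn.freeze} equality holds, so the equations are independent. The subspace $U_\calB$ on which $\alpha_B=0$ for all $B\in\calB$ is the solution space after freezing $\calB$. By~\eqref{eqn.freeze} and the choice of the linkage, $2\dim U_\calB-(k-|\calB|)\leq\nu(\Gamma)-1$. Subtracting gives the bound on the rank.
\end{proof}

\subsection{General construction}

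We use two theorems from rigidity theory.

\begin{theorem}[Kalai--Nevo--Novik {\cite[Theorem 1.5]{KNN}}]\label{thm.knn}
Assign generic numbers $z_F$ to the vertices $F$ of a simple planar bipartite graph. If weights $\theta$ on the edges satisfy $\sum_{F'}\theta_{FF'}=\sum_{F'}\theta_{FF'}z_{F'}=0$ at every vertex $F$, then $\theta=0$.
\end{theorem}

This is the $(2,2)$-stress-freeness of \cite{KNN}, with the generic vectors scaled to be $(1,z_F)$.

\begin{theorem}[Bernstein {\cite[Theorem 3.1]{Bernstein}}]\label{thm.bern}
Let $U,V\subset\BC^k$ be linear subspaces. Suppose that for every non-empty set $J$ of coordinates, the dimensions of the projections of $U$ and $V$ to $\BC^J$ have sum at least $|J|+1$. Then the coordinatewise product $U\times V\to\BC^k$ is dominant.
\end{theorem}

\begin{proposition}\label{prop.lower}
There is an irreducible subvariety $Y\subset\calR(\Gamma)$ of dimension $n+\nu(\Gamma)$ whose generic point is a full labeling with irreducible tuples at all vertices.
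\end{proposition}

\begin{proof}
We first treat a single body $B$, with $n_B$ vertices and $n_B+2$ regions. Put $c_F=1$ for black regions and $c_F=m$ for white ones. We look for points of the form
$$g_F=\begin{pmatrix}a_F&\varepsilon z_F\\ \varepsilon z'_F&(1+\varepsilon^2z_Fz'_F)/a_F\end{pmatrix},\qquad a_F=c_F(1+\varepsilon^2y_F).$$
An edge with black side $F$ and white side $G$ imposes the equation $\varepsilon^{-2}(\tr g_F^{-1}g_G-t)=0$. This is holomorphic at $\varepsilon=0$, where it reads
$$(m-m^{-1})(y_G-y_F)+mz_Fz'_F+m^{-1}z_Gz'_G-z_Fz'_G-z'_Fz_G=0.$$
Choose the $z$'s generic. Put $z'=z$ on black regions and $z'=-z$ on white ones, so that the last two terms cancel. Choose each $y$ to cancel the remaining quadratic term of its region. This is a solution. The dual graph of $B$ is simple by Proposition~\ref{prop.opt}(a). So Theorem~\ref{thm.knn} shows that the differentials of the equations with respect to $y$ and $z'$ are independent.

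The implicit function theorem gives a holomorphic curve of labelings $X_e(\varepsilon)$ with $X_e(0)=M$. Their off-diagonal entries are $\varepsilon z_e+O(\varepsilon^2)$ and $\varepsilon z'_e+O(\varepsilon^2)$, where
$$z_e=z_G-m^{-1}z_F,\qquad z'_e=-z_G-mz_F.$$
The $z_e$ are pairwise distinct, and so are the $z'_e$. For $e\neq f$ we have
$$\tr X_eX_f^{-1}=2+\varepsilon^2(z_e-z_f)(z'_e-z'_f)+O(\varepsilon^3).$$
Hence all tuples are irreducible for small $\varepsilon\neq0$. At such a point the equations $\tr g_F^{-1}g_G=t$ are independent, so $\calR(B)$ is smooth of dimension $3(n_B+2)-2n_B-3=n_B+3$.

Consider a tangent vector there that does not change the character of any vertex. At each vertex $v$ it is the infinitesimal conjugation by some $\eta_v\in\mathfrak{sl}_2$. Along an edge $e$, the element $\eta$ changes by $\theta_e(X_e-X_e^{-1})$ for a scalar $\theta_e$. Hence $\sum\theta_e(X_e-X_e^{-1})=0$ around every region. This says that $\theta$ is a linear relation among the differentials of the equations. So $\theta=0$, and the vector is tangent to the conjugation orbit. Thus the characters of the vertices of $B$ vary in a family of dimension $n_B$.

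We now join the bodies. For each $B$, replace $\varepsilon$ by $\sigma_B\varepsilon$. Conjugate by a diagonal matrix, and then by upper and lower unipotent matrices whose off-diagonal entries are multiples of $\varepsilon$. The off-diagonal entries of the labels become
$$\varepsilon(\alpha_Bz_e+\beta_B)+O(\varepsilon^2),\qquad \varepsilon(\alpha'_Bz'_e+\beta'_B)+O(\varepsilon^2),$$
where the four parameters are subject only to $\alpha_B\alpha'_B=\sigma_B^2\neq0$. Near $M$, the off-diagonal entries are coordinates on $\calC$. Assign to each pin $P$ the matrix with coordinates $(\varepsilon\zeta_P,\varepsilon\zeta'_P)$, and require every label to equal the matrix of its pin. After division by $\varepsilon$, these equations reduce at $\varepsilon=0$ to two copies of~\eqref{eqn.linear}, one for $z$ and one for $z'$.

Let $U$ and $V$ be the two solution spaces. By Lemma~\ref{lem.linear} and Theorem~\ref{thm.bern}, the map $(\alpha_B\alpha'_B)_B\colon U\times V\to\BC^k$ is a submersion at a general point. At such a point the equations therefore remain independent when all $\sigma_B$ are held fixed. So for small $\varepsilon\neq0$ there is a solution at which the equations are independent with respect to the conjugations and the matrices of the pins alone.

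Near this solution, the points of $\prod_B\calR(B)$ whose labels are constant on pins form a smooth variety of dimension
$$\sum_B(n_B+3)+2p-4n=n+\nu(\Gamma).$$
All nearby conjugacy classes of labelings of the bodies occur in it, independently of one another. Its points are labelings of $\Gamma$, and the characters of their vertices vary in a family of dimension $n$. We take its Zariski closure for $Y$.
\end{proof}

\section{The upper bound}\label{sec.upper}

The following theorem says that an indecomposable labeling behaves as a rigid body, and that no two of its edges are at a constant distance. It is proved in Section~\ref{sec.rigid}.

\begin{theorem}\label{thm.rigid}
Let $\Delta$ be a connected even graph, without a hole, other than a single bivalent vertex. Let $X$ be a full indecomposable labeling of $\Delta$ in general position. Then $h(X)=w+3$, and $h(X_e,X_f)=4$ for any two distinct edges $e$ and $f$.
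\end{theorem}

\begin{proposition}\label{prop.upper}
Let $X$ be a labeling of $\Gamma$ in general position, and let $N$ be its set of non-abelian vertices. If $\delta(N)\geq|N|$, then $h(X)\leq|N|+\nu(\Gamma)$.
\end{proposition}

\begin{proof}
If $N$ is empty, then $h(X)=2$. So assume it is not. An abelian vertex has two opposite folds, so it can be smoothed compatibly with the labels. This gives a labeled planar regluing of $N$. Reglue it further until every component is indecomposable. Freezing the abelian vertices, we obtain a linkage on each pin of which the labels agree up to inversion.

By~\eqref{eqn.iso}, every body satisfies $\delta(B)\leq n_B$. Since $\delta(N)\geq|N|$, all bodies are full and their fields are independent. By Theorem~\ref{thm.rigid}, the edges of a body lie in distinct pins, and its labels satisfy
\begin{equation}\label{eqn.body}
h(B\mid\text{the labels of $j$ of its pins})=n_B+3-2j\qquad(j=0,1,2).
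\end{equation}

We claim that every non-empty collection of bodies contains one that shares at most two pins with the others. If not, take $\calB=\{B_1,\dots,B_q\}$ as in Lemma~\ref{lem.order}. Compute $h(\calB)$ one body at a time, in both directions, and add. By~\eqref{eqn.body}, each of the two end bodies contributes at most $2n_B+2$, and each other body at most $2n_B$. Hence $h(\calB)\leq n(\calB)+2$. But independence and general position give $h(\calB)\geq n(\calB)+3$. This proves the claim.

Removing a body that shares $j\leq2$ pins from a collection $\calB$ lowers $n(\calB)+\nu(\calB)$ by $n_B+3-2j$. By~\eqref{eqn.body} and induction, $h(\calB)\leq n(\calB)+\nu(\calB)$ for every $\calB$. Every pin meets a body, because $\Gamma$ is connected. So we conclude by applying this to the collection of all bodies and using Proposition~\ref{prop.opt}(c).
\end{proof}

\section{Rigidity of indecomposable labelings}\label{sec.rigid}

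We prove Theorem~\ref{thm.rigid} by contracting regions with at most three sides. The obstacle is a triangle whose three labels have a common eigenvector, since its point is not determined by those of its neighbors. At each corner of such a triangle the product of the two entries has constant trace. Most of this section is devoted to excluding such corners.

\subsection{Clusters}

The proof of the next lemma uses ideal points, as in Culler--Shalen theory \cite{CS}. A related degeneration of flexible polyhedra appears in \cite{GGLS}.

\begin{lemma}\label{lem.cluster}
Consider a full labeling of a connected graph, in the generality of Section~\ref{sec.shapes}, all of whose vertices are non-abelian. Then the vertices can be partitioned into sets, called clusters, such that
\begin{itemize}
\item[(a)] the fields $D_B$ of the clusters $B$ are algebraically independent, and
\item[(b)] for each cluster $B$, the union of the polygons of its vertices is defined over $D_B$ after a motion.
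\end{itemize}
\end{lemma}

\begin{proof}
Fix a model over $D_v$ of the polygon of each vertex $v$. Let $\gamma_v\colon g\mapsto a_vgb_v$ be the motion taking the model to the polygon. We call $\gamma_{uv}=\gamma_u^{-1}\gamma_v$ the relative position of $u$ and $v$.

A \emph{limit} on a set $J$ of vertices is a labeled graph, possibly disconnected, together with points for its regions. Its vertices are those of $J$, whose polygons are images of their models under motions, and some further vertices that are reducible. Its labels have traces in $\BC$. By Lemma~\ref{lem.form}, a set that carries a limit is a factor.

\smallskip
\noindent\emph{Claim.} Suppose that, in a limit on $J$, the relative position $\gamma_{uv}$ is not defined over $D_J$. Then there is a limit on a subset of $J\setminus\{v\}$ that contains every $v'\in J$ for which $\gamma_{uv'}$ is defined over $D_J$, with the same $\gamma_{uv'}$.
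\smallskip

To prove this, apply a motion so that $\gamma_u$ is the identity. Work over a finitely generated extension of $D_J$ over which everything is defined. Choose a discrete valuation, trivial on $D_J$, for which $a_v$ or $b_v$ is not integral. Inverting all points exchanges the roles of $a_v$ and $b_v$ and preserves reducibility. So we may assume that $b_v$ is not integral.

Let $o$ be the base vertex of the Bruhat--Tits tree. The labels at a vertex $v'\in J$ fix $b_{v'}^{-1}o$. The labels at any other vertex have constant eigenvalues and a common eigenvector, so they too fix a vertex of the tree. Map the graph to the tree by sending vertices to these fixed vertices and edges to segments. Each label fixes the image of its edge. If the image of an edge has $o$ in its interior, subdivide the edge there by a bivalent vertex.

Let $C$ be a component of the subgraph spanned by the vertices not sent to $o$. It is mapped into a single branch at $o$. The labels of the edges leaving $C$ fix the first edge of that branch. So they are integral, and their reductions have a common eigenvector. Remove a regular neighborhood of each such $C$, and cap each boundary circle that meets the graph with a new vertex.

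All labels are now integral. After a left translation on each component, so are all points. No translation is needed on a component containing a vertex $v'$ with $\gamma_{v'}$ defined over $D_J$. Reduce modulo the valuation, and embed the residue field in $\Omega$ over $D_J$. The new vertices become reducible, and we obtain the required limit. This proves the claim.

Call a set $B$ \emph{good} if $B=J_1\cap\dots\cap J_l$, where each $J_i$ carries a limit in which the vertices of $B$ have their original relative positions. Good sets are factors, and the set of all vertices is good. Let $B$ be good and $u\in B$, and put
$$B_u=\{v\in B:\gamma_{uv}\text{ is defined over }D_B\}.$$
Since $D_B=\bigcap D_{J_i}$, for each $v\in B\setminus B_u$ the claim applies to one of the $J_i$. It gives a limit that omits $v$ and preserves $B_u$. Hence $B_u$ is good. The sets $B_u$ partition $B$. Repeating this refinement until it stabilizes gives the clusters.
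\end{proof}

\subsection{Constant corners}

Let $\Delta$ be a connected labeled even graph. A \emph{constant curve} is a simple closed curve, transverse to $\Delta$, that crosses each edge at most once, has vertices on both sides, and visits regions whose points form a constant configuration. We consider the following hypothesis.
\begin{itemize}
\item[$(*)$] In every connected planar regluing of $\Delta$ that respects the labels, every constant curve is a small circle around the hole. If there is no hole, there are no constant curves.
\end{itemize}

\begin{lemma}\label{lem.corner}
Let $\Delta$ have a full indecomposable labeling that satisfies $(*)$, with all vertices non-abelian. Let $(X_1,X_2)$ be a corner of a vertex $v$ other than the hole. Suppose that it is not a fold and that $\tr X_1X_2\in\BC$. Then there is a hole, and its tuple is, up to rotation,
\begin{equation}\label{eqn.exc}
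(X_2^{-1},X_1^{-1},Y_1,\dots,Y_l)\quad\text{with $Y_1,\dots,Y_l$ commuting}.
\end{equation}
\end{lemma}

\begin{proof}
We assume that the conclusion fails, and put the points in general position.

\emph{Step 1: splitting the vertex.} Replace $v$ by two vertices $v_1$ and $v_2$, joined by a new edge $e_0$ with the non-central label $X_1X_2$. The vertex $v_1$ is trivalent and carries the given corner. The total weight drops by one, so by~\eqref{eqn.iso} the number $\delta$ drops as well.

If $v_1$ or $v_2$ were abelian, its entries would be algebraic over $X_1X_2$, and $\delta$ would not drop. So both are non-abelian. The centralizer of $X_1X_2$ has dimension one, so $\delta$ drops by exactly one, and the split graph is full. Let $D$ be the field of the set of all its vertices. Then $D_v\not\subset D$, so the relative position of $v_1$ and $v_2$ is not defined over $D$. Apply Lemma~\ref{lem.cluster} to the split graph. The vertices $v_1$ and $v_2$ lie in different clusters.

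\emph{Step 2: the boundaries of the clusters.} We may switch two edges other than $e_0$ that lie on a common region and have equal labels. This changes no polygon, and the graph stays connected by indecomposability. Use such switches to minimize the number of edges between different clusters.

Contract each cluster to a point, and let $H$ be the block of the resulting graph that contains $e_0$. For a cluster $B$ in $H$, the edges of $H$ at $B$ form an edge cut of the split graph. The \emph{curves of $B$} are the boundary circles, meeting the graph, of a regular neighborhood of the side of this cut that contains $B$. Let $A_B$ be the configuration of the points of the regions adjacent to the cut, and put $s_B=s(A_B)$. By Lemma~\ref{lem.cluster}(b) we have $D(A_B)\subset D_B$.

Consider two edges other than $e_0$ that are consecutive along a curve of $B$. They lie on a common region, and one enters $B$ while the other leaves it. By minimality their labels differ. It follows that a run of consecutive edges other than $e_0$ with commuting labels has points
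\begin{equation}\label{eqn.run}
g,\ gX,\ \dots,\ gX^j\qquad(X\in\calC).
\end{equation}
Such a run cannot close up, and all its points are algebraic over its two end points.

Take an $st$-order $B_1,\dots,B_q$ of $H$ with $v_1\in B_1$ and $v_2\in B_q$.

\emph{Step 3: a lower bound.} We first show that $A_{B_1}$ and $A_{B_q}$ are non-abelian. Otherwise, some curve through $e_0$ crosses only edges with commuting labels. It does not cross the other two edges at $v_1$, because $v_1$ is non-abelian. Push it across $v_1$. The vertex $v_1$ is constant by Lemma~\ref{lem.form}(c), and the other points on the curve are algebraic over its polygon. So we obtain a constant curve that avoids $e_0$. By $(*)$ it is a small circle around the hole, which then has the form~\eqref{eqn.exc}. This is contrary to our assumption.

Let $A$ be the union of the $A_B$. The field $D(A)$ contains the independent subfields $D(A_B)$ of $D$. It is not contained in $D$, because the non-abelian configurations $A_{B_1}$ and $A_{B_q}$ determine the relative position of $v_1$ and $v_2$ over $D$. Hence
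\begin{equation}\label{eqn.low}
h(A)\geq7+\sum_Bs_B.
\end{equation}

\emph{Step 4: an upper bound.} Let $B=B_i$ with $1<i<q$. Let $A_B^-$ and $A_B^+$ consist of the points adjacent to the edges of $H$ joining $B$ to earlier and to later clusters, respectively. Both are non-empty. Put
$$\kappa_B=h(A_B\mid A_B^-)+h(A_B\mid A_B^+).$$
If both $A_B^\pm$ are non-abelian, then $\kappa_B\leq2s_B$. Suppose that one of them, say $A_B^-$, is abelian. Then the edges to earlier clusters form runs as in~\eqref{eqn.run}, whose end points lie in $A_B^+$. So $h(A_B\mid A_B^+)=0$ and $\kappa_B\leq s_B+1$.

Thus $\kappa_B\leq2s_B$ unless $s_B=0$, in which case $\kappa_B\leq1$. If $s_B=0$, then the curves of $B$ are constant. By $(*)$, the edges of $H$ at $B$ are then exactly the edges at the hole. This happens for at most one such $B$, since two clusters with the same edges would make up all of $H$. Computing $h(A)$ one cluster at a time, in both directions, we obtain
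$$2h(A)\leq(6+s_{B_1})+(6+s_{B_q})+\sum_{1<i<q}\kappa_{B_i}\leq13+2\sum_Bs_B.$$
This contradicts~\eqref{eqn.low}.
\end{proof}

\subsection{Two reductions}

\begin{lemma}\label{lem.reduce}
Let $\Delta$ be a connected even graph, possibly with a hole, carrying a full indecomposable labeling.
\begin{itemize}
\item[(a)] Suppose that a region meets a vertex $v$ in two corners. Splitting $v$ at these corners divides $\Delta$ into two graphs, both full and indecomposable. If $v$ is the hole, both new vertices are holes. Otherwise the total weight drops by $3-j$, where $j$ is the number of new vertices that are bivalent.
\item[(b)] Let $F$ be a region with two or three sides and no fold. Suppose that its vertices are distinct, have valence at least four, and do not include the hole. If $|F|=3$, suppose that its labels have no common eigenvector. Then contracting $F$ to a vertex gives a full indecomposable labeling. The weight drops by $3-|F|$, and the erased labels have transcendence degree at most $3-|F|$ over the tuple of the new vertex.
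\end{itemize}
\end{lemma}

\begin{proof}
In both cases a decomposition of a new graph gives one of $\Delta$, by undoing the operation. The changes in weight are immediate.

(a) A closed curve through the region and through $v$ shows that the two halves of the tuple have product $I$. The field $D_v$ has transcendence degree at most $3-j$ over the fields of the two halves. Indeed, the missing information is a relative conjugation if $j=0$, one element of $\calC$ if $j=1$, and a pair of elements of $\calC$ up to conjugation if $j=2$. So $\delta$ drops by no more than the weight, and both graphs are full by~\eqref{eqn.iso}.

(b) It suffices to prove the last assertion, since fullness then follows from~\eqref{eqn.iso}. For a bigon, the two entries at a corner have a known non-central product, so they lie on a curve.

For a triangle, translate so that $g_F=I$. The neighboring points are distinct elements $a,b,c\in\calC$. We show that the equations $\tr a^{-1}g=\tr b^{-1}g=\tr c^{-1}g=t$ have finitely many solutions $g\in\SL_2$. If $a,b,c$ are linearly independent, the equations define a line through $I$. If this line lies in $\SL_2$, then its direction is a nilpotent matrix whose kernel is preserved by $a$, $b$ and $c$. If $a,b,c$ are dependent, then they lie on an affine line, because they have the same non-zero trace. This line lies in the quadric $\calC$, and its direction is again such a nilpotent matrix. Both cases are excluded by the hypothesis.
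\end{proof}

\begin{proposition}\label{prop.hole}
A full labeling of a connected even graph with a hole and at least one other vertex is decomposable.
\end{proposition}

\begin{proof}
Take a counterexample $\Delta$ with the smallest total number of vertices and edges. It has no bivalent vertex, since a switch would detach it. By Lemma~\ref{lem.reduce}(a), no region meets a vertex twice. The same holds for every regluing of $\Delta$ that is planar and respects the labels. Consequently there is no fold: at most one switch turns a fold into a loop, and the region outside the loop meets the vertex twice. In particular, all vertices, including the hole, are non-abelian.

Hypothesis $(*)$ holds. Indeed, given a constant curve, collapse the side containing the hole to a new hole. The result is full by~\eqref{eqn.hall}. It is indecomposable, because re-inserting the collapsed side into a decomposition would give a decomposition of $\Delta$. By minimality, the curve is a small circle around the hole.

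If the hole has the form~\eqref{eqn.exc}, then $X_1^{-1}$ and $X_2^{-1}$ are exactly the entries that commute with no other entry. Otherwise the hole would be abelian or have a fold. So there is at most one such pair $(X_1,X_2)$, and it occurs at only one corner of the hole. Lemma~\ref{lem.corner} now has two consequences.
\begin{itemize}
\item At most one region at the hole is a bigon, since the other corner of such a bigon has constant trace.
\item The labels of a triangle away from the hole have no common eigenvector, since its corners would give three distinct pairs with constant trace.
\end{itemize}
Let $L$ be the valence of the hole. The regions at the hole contribute at most $L+1$ to the left-hand side of~\eqref{eqn.euler}, while the right-hand side is at least $L+4$. So some region away from the hole has two or three sides. Contracting it gives a smaller counterexample by Lemma~\ref{lem.reduce}(b).
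\end{proof}

\subsection{Proof of Theorem~\ref{thm.rigid}}

We argue by induction on the number of edges. By indecomposability, $\Delta$ has no bivalent vertex. So all vertices are non-abelian, and $h(X)\geq w+3$.

Suppose first that a region meets a vertex twice. Let $X'$ and $X''$ be the labelings of the two graphs in Lemma~\ref{lem.reduce}(a). A single bivalent vertex has $h=2$, and the induction hypothesis applies to any other graph. In all cases $h(X')+h(X'')=w+3$. Hence $h(X)=w+3$, and $X'$ and $X''$ are independent. The assertion about pairs of edges follows.

Suppose now that no region meets a vertex twice. There is no fold. Indeed, a switch would turn it into a loop with the same label as another edge, contrary to the case just treated. Hypothesis $(*)$ holds, because collapsing one side of a constant curve to a hole would give a decomposition by Proposition~\ref{prop.hole}. By Lemma~\ref{lem.corner}, no corner has constant trace. So Lemma~\ref{lem.reduce}(b) applies to every region with at most three sides. Such a region exists by~\eqref{eqn.euler}, and induction gives $h(X)=w+3$.

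If some such region has neither $e$ nor $f$ as a side, then induction also gives $h(X_e,X_f)=4$. Otherwise, \eqref{eqn.euler} shows that all vertices are $4$-valent and that $e$ and $f$ border four distinct bigons. Thus $e$ is the middle one of three parallel edges. There is no $2$-edge cut, as it would give a decomposition. So $\Delta$ consists of two vertices joined by four edges, with $e$ opposite $f$, and $h(X)=5$.

Let $(X_1,\dots,X_4)$ be the tuple of one vertex, with $X_1$ and $X_3$ coming from $e$ and $f$. If $X_3X_1=I$, then $h(X)\leq4$, which is false. So the equation $\tr X_3X_1X_2=t$ confines $X_2$ to a curve. Hence $h(X_1,X_3)\geq h(X)-1=4$. \qed

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

By Lemma~\ref{lem.slice}, it suffices to show that $\dim\calR(\Gamma;\br)=\nu(\Gamma)$ for generic $\br$. A finite union of thin sets is thin, so we may prove the two inequalities separately.

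\subsection{The dimension is at most $\nu(\Gamma)$}

Cover $\calR(\Gamma)$ by finitely many irreducible, locally closed, conjugation-invariant sets $Y$, on each of which the set $N$ of non-abelian vertices is constant. Let $\widehat Y$ be the set of families of quadruples, indexed by $N$, obtained from points of $Y$ by conjugating each tuple separately. It is constructible of dimension $\delta(N)+3|N|$, where $\delta$ refers to the generic point of $Y$.

Choose $r_1,\dots,r_n$ in turn. For every $Y$ with $i\in N$, require that imposing the condition $\Lambda_{r_i}$ at the vertex $i$ lower the dimension of what remains of $Y$, and of what remains of $\widehat Y$, if these are non-empty. By Lemma~\ref{lem.point}, applied to one point of each component, this excludes only a thin set of slopes $r_i$.

Suppose that $Y$ meets $\calR(\Gamma;\br)$. Then what remains of $\widehat Y$ contains an orbit of dimension $3|N|$, so $\delta(N)\geq|N|$. Proposition~\ref{prop.upper} gives
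$$\dim\bigl(Y\cap\calR(\Gamma;\br)\bigr)\leq\dim Y-|N|\leq\nu(\Gamma).$$

\subsection{The dimension is at least $\nu(\Gamma)$}

Let $S$ be the surface of characters of irreducible quadruples, with the symplectic form of Lemma~\ref{lem.form}. Let $x_r$ be the trace of the curve of slope $r$. As recalled in Appendix~\ref{sec.app}, an irreducible quadruple lies in $\Lambda_r$ if and only if $x_r=2$.

We claim that every smooth irreducible locally closed Lagrangian $Z\subset S^n$ contains, for generic $\br$, a point whose $i$-th coordinate satisfies $x_{r_i}=2$ for all $i$. We argue by induction on $n$. Since $Z$ is Lagrangian, there are two possibilities.
\begin{itemize}
\item The first projection of $Z$ is a curve, and $Z$ is dense in the product of a curve with a Lagrangian in $S^{n-1}$.
\item The first projection is dominant, and the projection to the remaining factors is generically finite. After shrinking $Z$, it has finite fibers.
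\end{itemize}
In both cases, Lemma~\ref{lem.curve} shows that $x_{r_1}=2$ defines a non-empty hypersurface in $Z$ for $r_1$ outside a thin set. The image of a component of this hypersurface in $S^{n-1}$ has dimension $n-1$. It is isotropic, because the first coordinate is confined to a curve. So it contains a Lagrangian to which the induction hypothesis applies. This proves the claim.

Now let $Y$ be the variety in Proposition~\ref{prop.lower}. The characters of the vertices map a dense open subset of $Y$ onto such a Lagrangian $Z$. Every fiber of this map has dimension at least $\dim Y-n=\nu(\Gamma)$. The fiber over the point given by the claim lies in $\calR(\Gamma;\br)$. This completes the proof of Theorem~\ref{thm.main}. \qed

\appendix

\section{Thin sets of slopes}\label{sec.app}

Consider quadruples in $\calC$ with product $I$. The traces $x,y,z$ of the slopes of a Farey triangle satisfy
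\begin{equation}\label{eqn.cubic}
x^2+y^2+z^2+xyz=2t^2(x+y+z)+4-4t^2-t^4.
\end{equation}
If $x,y,z'$ belong to the adjacent triangle, then $z+z'=2t^2-xy$; see \cite{Goldman}.

Suppose that $x_r=2$ but that the curve of slope $r$ is not sent to $I$. Then the representation is reducible on each side of the curve, and on each side it preserves the unique eigenline of the image of the curve. So the quadruple is reducible. Thus an irreducible quadruple lies in $\Lambda_r$ if and only if $x_r=2$.

The following growth estimate is a non-archimedean form of an argument of Bowditch \cite{Bowditch}.

\begin{lemma}\label{lem.growth}
Consider a quadruple over a field with a non-archimedean absolute value. Suppose that $|x_s|>1$ and that $x$ is not constant on the Farey neighbors of $s$. Then $|x_r|\to\infty$ as $r$ tends to $s$ from one side.
\end{lemma}

\begin{proof}
List the neighbors of $s$ in order as $r_j$, $j\in\mathbb Z$. Then $x_{r_{j+1}}+x_sx_{r_j}+x_{r_{j-1}}=2t^2$. Hence $x_{r_j}=c+a\lambda^j+b\lambda^{-j}$, with $|\lambda|>1$ and $(a,b)\neq(0,0)$. So $|x_{r_j}|$ tends to infinity in one direction. Far enough in that direction, the relation $z'=2t^2-xy-z$ applies inductively to all slopes between $r_j$ and $r_{j+1}$. It shows that the absolute value of each trace is the product of those of its two Farey parents.
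\end{proof}

\begin{lemma}\label{lem.point}
A non-abelian complex quadruple lies in $\Lambda_r$ only for a thin set of $r$. If it is reducible, it lies in $\Lambda_r$ for at most one $r$.
\end{lemma}

\begin{proof}
A quadruple in $\Lambda_r\cap\Lambda_{r'}$ with $r\neq r'$ is a representation of the group of the union of two rational tangles. This knot or link has non-zero determinant, so its one-variable Alexander polynomial is non-zero for every orientation. A non-abelian reducible representation would make $m^2$ a root of one of these polynomials \cite{Burde}. This is impossible, since $m$ is transcendental.

Now let the quadruple be irreducible, and let $E$ be the set of $r$ with $x_r=2$. Take a Farey triangle with traces $2,y,z$. Equation~\eqref{eqn.cubic} gives $y+z=t^2$. Neither $y$ nor $z$ equals $2$, since otherwise the quadruple would factor through the group of the unknot. Choose a non-archimedean absolute value on $\BC$ with $|t|>1$. Then, say, $|z|>1$, and Lemma~\ref{lem.growth} gives an open interval disjoint from $E$.

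The Dehn twist about any slope $r\in E$ fixes the quadruple, so it preserves $E$. Its powers move our interval arbitrarily close to $r$. Hence $E$ is nowhere dense.
\end{proof}

\begin{lemma}\label{lem.curve}
Let $C\subset S$ be an irreducible locally closed curve. For $r$ outside a thin set, $x_r$ is non-constant on $C$ and takes the value $2$ there.
\end{lemma}

\begin{proof}
We estimate the order of $x_r-2$ at the finitely many points of the smooth projective model of $C$ that do not lie over $C$. If such a point is an irreducible character, then by Lemma~\ref{lem.point} the order is zero for $r$ outside a thin set.

Suppose that the point is a reducible character. Realize the nearby characters by a quadruple over a field $\BC((\pi))$, with first entry $M$. After a diagonal conjugation, all entries are integral, the least order of an upper right entry is $0$, and the least order of a lower left entry is some $N\geq1$. We obtain two non-abelian reducible quadruples by reducing modulo $\pi$. The first is the reduction of this quadruple. The second is the reduction of its diagonal conjugate in which the orders $0$ and $N$ are exchanged.

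Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the image of the curve of slope $r$. Modulo $\pi^N$ we have $a\equiv m^j$ and $d\equiv m^{-j}$ for some integer $j$. If $j\neq0$, then $x_r-2$ is a unit. If $j=0$, then $x_r-2=bc-(a-1)(d-1)$ has order $N$, unless one of the two reductions lies in $\Lambda_r$. By Lemma~\ref{lem.point}, the order is thus at most $N$ for all but two slopes.

Finally, there is at least one ideal point, that is, a point at which some trace has a pole. There, two Farey neighbors cannot both have traces with $|x|\leq1$, since by~\eqref{eqn.cubic} all slopes would then have this property. So every open interval contains a slope $s$ with $|x_s|>1$. The traces of the neighbors of $s$ are not all equal, because their common value would be $2t^2/(2+x_s)$, which has absolute value less than $1$. By Lemma~\ref{lem.growth}, for every $N'$ the function $x_r$ has a pole of order at least $N'$ for $r$ outside a thin set.

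Taking $N'$ large, we see that for $r$ outside a thin set the orders of $x_r-2$ at all these points have negative sum. Hence $x_r-2$ is non-constant and has a zero on $C$.
\end{proof}

\begin{thebibliography}{CCGLS94}

\bibitem[Ber22]{Bernstein}
D.~I. Bernstein, \emph{Generic symmetry-forced infinitesimal rigidity: translations and rotations}, SIAM J. Appl. Algebra Geom. \textbf{6} (2022). arXiv:2003.10529.

\bibitem[Bow98]{Bowditch}
B.~H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. \textbf{77} (1998).

\bibitem[Bur67]{Burde}
G.~Burde, \emph{Darstellungen von Knotengruppen}, Math. Ann. \textbf{173} (1967).

\bibitem[Che25]{Chen}
H.~Chen, \emph{High-dimensional components of $\mathrm{SL}(2,\mathbb C)$-character varieties of prime knots}, preprint (2025).

\bibitem[CPY26]{CPY}
P.~Choi, J.~Porti and S.~Yoon, \emph{Knots with large character varieties}, arXiv:2602.00976.

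\bibitem[CCGLS94]{CCGLS}
D.~Cooper, M.~Culler, H.~Gillet, D.~D. Long and P.~B. Shalen, \emph{Plane curves associated to character varieties of $3$-manifolds}, Invent. Math. \textbf{118} (1994).

\bibitem[CL96]{CL}
D.~Cooper and D.~D. Long, \emph{Remarks on the $A$-polynomial of a knot}, J. Knot Theory Ramifications \textbf{5} (1996).

\bibitem[CS83]{CS}
M.~Culler and P.~B. Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. \textbf{117} (1983).

\bibitem[GGLS22]{GGLS}
M.~Gallet, G.~Grasegger, J.~Legersk\'y and J.~Schicho, \emph{Zero-sum cycles in flexible polyhedra}, Bull. London Math. Soc. \textbf{54} (2022).

\bibitem[Gol09]{Goldman}
W.~M. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory, Vol.~II, Eur. Math. Soc. (2009).

\bibitem[GHJW97]{GHJW}
K.~Guruprasad, J.~Huebschmann, L.~Jeffrey and A.~Weinstein, \emph{Group systems, groupoids, and moduli spaces of parabolic bundles}, Duke Math. J. \textbf{89} (1997).

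\bibitem[KNN16]{KNN}
G.~Kalai, E.~Nevo and I.~Novik, \emph{Bipartite rigidity}, Trans. Amer. Math. Soc. \textbf{368} (2016). arXiv:1312.0209.

\bibitem[KM97]{KM}
M.~Kapovich and J.~J. Millson, \emph{Hodge theory and the art of paper folding}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997).

\bibitem[Kla91]{Klassen}
E.~P. Klassen, \emph{Representations of knot groups in $\mathrm{SU}(2)$}, Trans. Amer. Math. Soc. \textbf{326} (1991).

\bibitem[Lac04]{Lackenby}
M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. \textbf{88} (2004).

\bibitem[Lam70]{Laman}
G.~Laman, \emph{On graphs and rigidity of plane skeletal structures}, J. Engrg. Math. \textbf{4} (1970).

\bibitem[LEC67]{LEC}
A.~Lempel, S.~Even and I.~Cederbaum, \emph{An algorithm for planarity testing of graphs}, Theory of Graphs (Rome, 1966), Gordon and Breach (1967).

\bibitem[Men84]{Menasco}
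W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984).

\bibitem[PP13]{PP}
L.~Paoluzzi and J.~Porti, \emph{Non-standard components of the character variety for a family of Montesinos knots}, Proc. London Math. Soc. \textbf{107} (2013).

\end{thebibliography}

\end{document}
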